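# A classification-free proof of the structure theorem for quasireductive supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Grishkov–Zubkov structure theorem for quasireductive algebraic supergroups. It uses neither the classification of simple Lie superalgebras, nor the table of their derivations, nor the description of semisimple Lie superalgebras. The theorem as printed needs a correction, caused by $\mathfrak{psl}(2|2)$. We prove the corrected theorem for all connected supergroups and determine exactly when the printed conclusion holds.

## 1. The theorem

The ground field $K$ is algebraically closed of characteristic zero. Supergroups are affine and algebraic, and subgroups are closed. Lie superalgebras $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ are finite-dimensional, and ideals are graded.

We write $G_{ev}$ for the largest even subgroup of $G$ and $G_u$ for its unipotent radical. An algebraic group, connected or not, is *reductive* if its unipotent radical is trivial. We use the following terms.

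- A connected supergroup $H$ is *quasireductive* if $H_{ev}$ is reductive.
- The *solvable radical* $R(H)$ is the connected normal subgroup whose Lie superalgebra is the solvable radical of $\operatorname{Lie}H$.
- A supergroup $G$ is *odd* if $G\cong(G_a^-)^k$ for some $k\ge0$. It is *triangulizable* if $G=G_u\rtimes T$ for a torus $T$.
- A *quasi-isomorphism* is a surjective homomorphism with finite kernel.
- A simple Lie superalgebra $\mathfrak m$ is *classical* if $\mathfrak m_1$ is a semisimple $\mathfrak m_0$-module. This includes simple Lie algebras.
- A *Takiff* superalgebra is $\mathfrak s\otimes K[\xi]$, with $\mathfrak s$ a simple Lie algebra and $\xi$ odd. This is $\mathfrak s\otimes Sym(1)$ in [GZ].

Let $H$ be connected, and put $R=R(H)$ and $G=H/R$. The main theorem of Grishkov and Zubkov [GZ, Theorem 11.17] says that $H$ is quasireductive if and only if the following hold.

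> **(1)** $R_{ev}$ is a torus.
>
> **(2)** $G$ has normal subgroups $U,U_1,\dots,U_t$ such that multiplication $U_1\times\dots\times U_t\to U$ is a quasi-isomorphism, and each $\operatorname{Lie}U_i$ is classical simple or Takiff.
>
> **(3)** $G/U$ is triangulizable with odd unipotent radical.

The "only if" part is false as stated. Lemma 11.16 of [GZ] takes the space of outer derivations of $A(n,n)$ to be one-dimensional, but for $A(1,1)=\mathfrak{psl}(2|2)$ it is $\mathfrak{sl}_2$. A counterexample is the supergroup with even part $SL_2^3$ and Lie superalgebra
$$\mathfrak e=\mathfrak{psl}(2|2)\rtimes\mathfrak{sl}_2,$$
constructed in Section 4. The correct general form of (3) is the following.

> **(3′)** $G/U=N\rtimes S$, where $N=(G/U)_u$ is odd and $S$ is a connected reductive group. The derived algebra of $\operatorname{Lie}S$ is $\mathfrak{sl}_2^{\oplus r}$, where $r$ is at most the number of $i$ with $\operatorname{Lie}U_i\cong\mathfrak{psl}(2|2)$.

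Condition (3) is the case $r=0$.

**Theorem.** *Let $H$ be a connected algebraic supergroup.*

**(A)** *$H$ is quasireductive if and only if (1), (2) and (3′) hold.*

**(B)** *Conditions (1), (2) and (3) hold if and only if $H$ is quasireductive and $\operatorname{Lie}H$ has no quotient isomorphic to $\mathfrak e$.*

**(C)** *Let $T$ be the largest central torus of $R$. Then (1) holds if and only if $R_u$ is odd and $R/(T\times R_u)$ is triangulizable with odd unipotent radical.*

Thus we prove the printed theorem for every $H$ for which it is true, and (A) covers all the others. Part (C) is the alternative form of (1) given in [GZ]. Oddness is implicit there, and it is needed, as $R=G_a$ shows.

### Earlier work

The proof in [GZ] rests on three substantial results from Kac's paper [K]:

- the description of all semisimple Lie superalgebras (Theorem 6);
- the classification of the simple ones;
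- the table of their derivations (Proposition 5.1.2).

It also uses "sandwich pairs" and an analysis of actions on abelian supergroups.

The structure of the Lie superalgebras in question was described earlier by Elduque [E] and Serganova [S, Theorem 6.9]; see [ES, §2.5] for a recent summary. Starting from their results shortens the proof, but two points remain. The minimal ideals must be integrated to subgroups, and their outer derivations must be controlled. The arguments I know for these points go through the classification. For derivations, a recent one is due to Serganova and Vaintrob [SV, Theorem 3.1], who remark that they could not find a detailed proof in the earlier literature.

### What is new

Both points are settled here without any classification, even that of simple Lie algebras. A short eigenvalue argument (Lemma 2) integrates all minimal ideals at once. The same lemma and one weight computation (Proposition 3) replace the table of derivations. Part (C) follows from the identity $[[v,v],v]=0$. I have not seen the correction to [GZ], or the criterion (B), stated before.

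Several ingredients have precedents.

- The statement of Proposition 1, including the use of a $\mathfrak g_0$-stable complement, belongs to the structure theory in [S].
- Lemma 2 adapts a standard way of constructing ideals from the odd part; compare [K].
- The outer $\mathfrak{sl}_2$ of $\mathfrak{psl}(2|2)$ is well known [K, SV].
- Proposition 3 is closely related to Ling's uniqueness theorem for simple 3-Lie algebras [L]. The link between such algebras and Lie superalgebras appears in [P]. Pairing highest and lowest weight vectors is a familiar device from these classification problems.

None of these results is assumed below.

## 2. Tools

We use elementary highest weight theory and basic facts on algebraic groups. Call a subalgebra of the Lie algebra of an algebraic group *algebraic* if it is the Lie algebra of a subgroup. In characteristic zero the following are algebraic [B, §7]: semisimple subalgebras, subalgebras spanned by algebraic subalgebras, and preimages of algebraic subalgebras under the differential of a homomorphism.

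For supergroups we use only the standard dictionary of Harish-Chandra pairs. It is proved in [M] and restated in [MZ, §§2.2, 3.1, 3.2].

**(H1)** The functor $G\mapsto(G_{ev},\operatorname{Lie}G)$ is an equivalence from algebraic supergroups to Harish-Chandra pairs. Such a pair consists of an algebraic group $G_0$, a Lie superalgebra $\mathfrak g$ with $\mathfrak g_0=\operatorname{Lie}G_0$, and an action of $G_0$ on $\mathfrak g$ by automorphisms that extends $\operatorname{Ad}$ and has differential $\operatorname{ad}$. Subgroups correspond to subpairs. The supergroup $G$ is connected, or unipotent, exactly when $G_{ev}$ is.

**(H2)** Let $G$ be connected. An ideal of $\operatorname{Lie}G$ with algebraic even part is the Lie superalgebra of a connected normal subgroup. For any normal subgroup $N$, the pair of $G/N$ is $(G_{ev}/N_{ev},\operatorname{Lie}G/\operatorname{Lie}N)$.

In (H2) we use that, for connected groups in characteristic zero, the normality conditions of [MZ, §3.2] can be checked on Lie algebras. Two consequences will be useful.

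**(H3)** If connected subgroups $A_1,\dots,A_t$ of $G$ have pairwise commuting Lie superalgebras, then multiplication $\prod A_i\to G$ is a homomorphism.

Indeed, for $i\ne j$ the group $(A_i)_{ev}$ centralizes $(A_j)_{ev}$ and $\operatorname{Lie}A_j$. So the inclusions combine to a morphism of pairs.

**(H4)** If $G$ is quasireductive and $[\mathfrak g_1,\mathfrak g_1]=0$, where $\mathfrak g=\operatorname{Lie}G$, then $G_u$ is odd and $G=G_u\rtimes G_{ev}$.

Indeed, the ideal $\mathfrak g_1$ gives an odd normal subgroup $N$, and $G_{ev}\to G/N$ is an isomorphism by (H2). Since $N$ is unipotent and $G_{ev}$ is reductive, $N=G_u$.

The dictionary also gives the existence of $R(H)$. If $\mathfrak r$ is the solvable radical of $\mathfrak h=\operatorname{Lie}H$, then $\mathfrak h/\mathfrak r$ has zero centre. So $\mathfrak r_0$ is the Lie algebra of the kernel of $H_{ev}\to GL(\mathfrak h/\mathfrak r)$, and (H2) applies.

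## 3. Minimal ideals

**Proposition 1.** *Suppose that $\mathfrak g$ has no nonzero solvable ideal and is a semisimple $\mathfrak g_0$-module. Let $\mathfrak u$ be the sum of its minimal ideals.*

*(a) The sum is direct, $\mathfrak u=\mathfrak m^1\oplus\dots\oplus\mathfrak m^t$. Moreover $\mathfrak g=\mathfrak u\rtimes\mathfrak c$ for a subalgebra $\mathfrak c$ that acts faithfully on $\mathfrak u$ and satisfies*
$$[\mathfrak c,\mathfrak u_0]=0,\qquad[\mathfrak c_1,\mathfrak c_1]=0.$$

*(b) Each $\mathfrak m^i$ is classical simple or Takiff.*

*Proof.* (a) Distinct minimal ideals commute. The centre of each is an abelian ideal of $\mathfrak g$, hence zero. So their sum is direct and has zero centre. The centralizer of $\mathfrak u$ is then an ideal containing no minimal ideal, so it is zero.

Let $\mathfrak c$ be a graded $\mathfrak g_0$-stable complement to $\mathfrak u$. Then $[\mathfrak u_0,\mathfrak c]\subseteq\mathfrak u\cap\mathfrak c=0$. An element of $\mathfrak c_1$ maps $\mathfrak u_1$ into $\mathfrak u_0$ and kills $\mathfrak u_0$, so the product of any two such operators vanishes on $\mathfrak u$. Hence $[\mathfrak c_1,\mathfrak c_1]$ centralizes $\mathfrak u$ and is zero. In particular $\mathfrak c$ is a subalgebra.

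(b) Put $\mathfrak m=\mathfrak m^i$, and let $I$ be an ideal of $\mathfrak m$. Since $\mathfrak c$ acts on $\mathfrak m$ by derivations killing $I_0$, it preserves the ideal of $\mathfrak m$ generated by $I_0$. That ideal is therefore an ideal of $\mathfrak g$. By minimality,
$$\text{an ideal of }\mathfrak m\text{ with nonzero even part equals }\mathfrak m.\tag{3.1}$$

If $\mathfrak m$ is simple, it is classical, because the semisimple $\mathfrak g_0$-module $\mathfrak m_1$ stays semisimple over the ideal $\mathfrak m_0$.

Otherwise $\mathfrak m$ has a nonzero purely odd ideal, by (3.1). Hence
$$J=\{x\in\mathfrak m_1:[x,\mathfrak m_1]=0\}$$
is nonzero. It is a $\mathfrak g_0$-stable abelian ideal of $\mathfrak u$. It cannot be an ideal of $\mathfrak g$, so $[d,J]\neq0$ for some $d\in\mathfrak c_1$. By the Leibniz rule, $J+[d,J]$ is an ideal of $\mathfrak m$, and by (3.1) it equals $\mathfrak m$. Thus
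$$[\mathfrak m_1,\mathfrak m_1]=0,\qquad[d,\mathfrak m_1]=\mathfrak m_0.$$

If $x\in\mathfrak m_1$ and $[d,x]=0$, then $0=[d,[x,y]]=-[x,[d,y]]$ for all $y\in\mathfrak m_1$. So $x$ is central in $\mathfrak m$, and $x=0$. Therefore $\operatorname{ad}d:\mathfrak m_1\to\mathfrak m_0$ is an isomorphism of $\mathfrak m_0$-modules, and $\mathfrak m\cong\mathfrak m_0\otimes K[\xi]$.

The algebra $\mathfrak m_0$ is not abelian, since $\mathfrak m$ is not. If $\mathfrak a$ is a nonzero ideal of $\mathfrak m_0$, then (3.1) applied to $\mathfrak a+\mathfrak m_1$ gives $\mathfrak a=\mathfrak m_0$. So $\mathfrak m_0$ is simple and $\mathfrak m$ is Takiff. ∎

## 4. Derivations that vanish on the even part

Let $\mathcal D(\mathfrak m)$ be the Lie algebra of even derivations of $\mathfrak m$ that kill $\mathfrak m_0$. They act on $\mathfrak m_1$ as $\mathfrak m_0$-module endomorphisms.

**Lemma 2.** *Let $\mathfrak m$ be simple, and let $\delta\in\mathcal D(\mathfrak m)$ be diagonalizable with an eigenvalue $c\ne0$. Then every eigenvalue of $\delta$ on $\mathfrak m_1$ is $c$ or $-c$.*

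*Proof.* Write $\mathfrak m_1=V\oplus V'$, where $V$ is the sum of the eigenspaces for $\pm c$ and $V'$ is the sum of the others. Both are $\mathfrak m_0$-submodules. Eigenvalues add under the bracket and $\delta$ kills $\mathfrak m_0$, so $[V,V']=0$. By the Jacobi identity $[[V,V],V']=0$. Hence $[V,V]+V$ is a nonzero ideal, and $V'=0$. ∎

### The exception

The simple Lie superalgebra $\mathfrak{psl}(2|2)$ consists of the $(2|2)$ block matrices of supertrace zero, modulo scalars. Its even part is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Let $\bar w=\operatorname{tr}(w)I-w$ be the adjugate of a $2\times2$ matrix $w$, and write the odd elements as
$$X(v,w)=\begin{pmatrix}0&v\\ \bar w&0\end{pmatrix},\qquad\text{so that}\qquad X(v,w)^2=\begin{pmatrix}v\bar w&0\\0&\bar wv\end{pmatrix}.$$

An even element $(P,Q)$ acts on $v$ and on $w$ by the same rule, $v\mapsto Pv-vQ$. Modulo scalars, $X(v,w)^2$ is an alternating bilinear function of $(v,w)$, because $v\bar v=\bar vv=\det(v)I$. So the substitutions
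$$(v,w)\mapsto(av+bw,\;cv+dw),\qquad ad-bc=1,$$
are automorphisms fixing the even part. This gives $\mathfrak{sl}_2\subseteq\mathcal D(\mathfrak{psl}(2|2))$ and defines $\mathfrak e=\mathfrak{psl}(2|2)\rtimes\mathfrak{sl}_2$.

Here $\mathfrak e_0=\mathfrak{sl}_2^{\oplus3}$ acts faithfully on $\mathfrak e_1=K^2\otimes K^2\otimes K^2$. An ideal that does not contain $\mathfrak{psl}(2|2)$ meets it trivially, so it is even and centralizes $\mathfrak e_1$, and hence is zero. Thus
$$\text{the ideals of }\mathfrak e\text{ are }0,\ \mathfrak{psl}(2|2)\text{ and }\mathfrak e.\tag{4.1}$$
By (H1), the pair $(SL_2^3,\mathfrak e)$ defines a connected quasireductive supergroup $E$.

**Proposition 3.** *Let $\mathfrak m$ be simple, and suppose that $\mathcal D(\mathfrak m)$ contains a copy of $\mathfrak{sl}_2$. Then $\mathfrak m\cong\mathfrak{psl}(2|2)$ and $\mathcal D(\mathfrak m)=\mathfrak{sl}_2$, acting as above.*

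*Proof.* **Step 1: an alternating triple product.** Put $L=\mathfrak m_0$. By Lemma 2, $\mathfrak{sl}_2$ has at most two weights on $\mathfrak m_1$, and they are nonzero. So $\mathfrak m_1=W\otimes K^2$ for a nonzero $L$-module $W$. The bracket on $\mathfrak m_1$ is symmetric and $\mathfrak{sl}_2$-invariant, so
$$[x\otimes a,\,y\otimes b]=\omega(a,b)\{x,y\},$$
where $\omega$ is the determinant form on $K^2$ and $\{\ ,\ \}:W\times W\to L$ is skew and $L$-equivariant. The Jacobi identity for $x\otimes a$, $y\otimes a$, $z\otimes b$ with $\omega(a,b)=1$ reads $\{y,z\}x+\{x,z\}y=0$. Hence
$$\{x,y\}z\ \text{ is alternating in }x,y,z.\tag{4.2}$$

If $W'\subseteq W$ is a nonzero submodule, then $\{W',W\}W\subseteq W'$ by (4.2). So $\{W',W\}+W'\otimes K^2$ is an ideal of $\mathfrak m$. It follows that $W$ is irreducible and $\{W,W\}=L\neq0$.

The kernel of the action of $L$ on $W$ is a proper ideal of $\mathfrak m$, so $W$ is faithful. Thus $L$ is reductive, and its centre acts on $W$ by scalars. A central element acting by $c$ on $W$ acts by $2c$ on $\{W,W\}=L$, so $c=0$. Hence $L$ is semisimple.

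**Step 2: the highest weight.** Fix a Cartan subalgebra $\mathfrak t$ of $L$ and a system of positive roots. Let $x\in W$ be a highest weight vector, of weight $\lambda$, and let $y$ be a lowest weight vector. Put
$$h=\{x,y\}.$$
The vector $x\otimes y$ generates $W\otimes W$: raising operators produce $x\otimes W$, and lowering operators then produce everything. So $h\ne0$.

The weight of $h$ is $\lambda+w_0\lambda$, where $w_0$ is the longest element of the Weyl group. This weight is fixed by $w_0$, whereas no root is. So $h\in\mathfrak t$. By (4.2) we have $hx=0$, that is, $\lambda(h)=0$.

Let $\alpha$ be any simple root with $\alpha(h)\neq0$, and let $f$ be a root vector for $-\alpha$. The vector $z=fx$ is nonzero, because $\{z,y\}=[f,h]=\alpha(h)f$. By (4.2),
$$\{x,z\}y=-hz=\alpha(h)z\ne0.$$
So $\{x,z\}$ is a nonzero element of $L$ of weight $\beta=2\lambda-\alpha$. Since $\beta(h)=-\alpha(h)\ne0$, the weight $\beta$ is a root different from $\alpha$. It is positive, since $\{x,z\}$ does not kill $y$.

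The Cartan integers
$$\langle\beta,\alpha^\vee\rangle=2\langle\lambda,\alpha^\vee\rangle-2,\qquad\langle\alpha,\beta^\vee\rangle=2\langle\lambda,\beta^\vee\rangle-2$$
are even. Their product lies between $0$ and $3$, because $\beta\ne\pm\alpha$. So both vanish, and
$$2\lambda=\alpha+\beta,\qquad(\alpha,\beta)=0,\qquad\langle\lambda,\alpha^\vee\rangle=\langle\lambda,\beta^\vee\rangle=1.\tag{4.3}$$

**Step 3: the Dynkin diagram.** Expand $\beta$ in simple roots. The coefficients are nonnegative and $\beta(h)=-\alpha(h)$, so some simple root $\alpha'\ne\alpha$ with $\alpha'(h)\neq0$ occurs in $\beta$. Step 2 applies to $\alpha'$ as well, so $\langle\lambda,\alpha'^\vee\rangle=1$.

The coroot $\beta^\vee$ is a positive integer combination of the coroots of the simple roots occurring in $\beta$. Since $\lambda$ is dominant and $\langle\lambda,\beta^\vee\rangle=1$, the root $\alpha$ cannot also occur in $\beta$.

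Suppose that $\alpha$ has a neighbour $\gamma$ in the Dynkin diagram. Since $(\alpha,\beta)=0$ and $\alpha$ does not occur in $\beta$, neither does $\gamma$. Then
$$(2\lambda,\gamma)=(\alpha,\gamma)+(\beta,\gamma)<0,$$
contrary to dominance. So $\alpha$ is an isolated node. By the same argument so is $\alpha'$, and therefore $\beta=\alpha'$.

Thus $\lambda=(\alpha+\beta)/2$ for two isolated nodes $\alpha,\beta$. As $W$ is faithful, there are no other nodes. Hence $L=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and $W=K^2\otimes K^2$.

**Step 4: uniqueness.** The map $\{\ ,\ \}$ is determined by its value $h$ on the generator $x\otimes y$. Since $\dim\mathfrak t=2$, the equation $\lambda(h)=0$ determines $h$ up to a nonzero scalar. Rescaling $\mathfrak m_1$ absorbs that scalar. So $\mathfrak m$, with its $\mathfrak{sl}_2$-action, is unique up to isomorphism, and it must be the example above.

Finally, by Schur's lemma an element of $\mathcal D(\mathfrak m)$ acts on $W\otimes K^2$ as $1\otimes A$. The derivation rule gives $\omega(Aa,b)+\omega(a,Ab)=0$, so $A\in\mathfrak{sl}_2$. ∎

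## 5. Proof of the theorem

### Necessity in (A)

Let $H$ be quasireductive. The group $R_{ev}$ is connected, solvable and normal in the reductive group $H_{ev}$, so it is a torus. This is (1).

The group $G_{ev}=H_{ev}/R_{ev}$ is connected and reductive, so Proposition 1 applies to $\mathfrak g=\operatorname{Lie}G$. We keep its notation.

*Condition (2).* Let $\mathfrak m=\mathfrak m^i$. We show that $\mathfrak m_0$ is algebraic. As an ideal of the reductive algebra $\mathfrak g_0$, it is the sum of a semisimple algebra and a subspace central in $\mathfrak g_0$. So it suffices to show that $Kz$ is algebraic for each nonzero $z$ in that subspace.

If such a $z$ exists, then $\mathfrak m$ is not Takiff, so it is simple. The operator $\operatorname{ad}z$ is diagonalizable on $\mathfrak g$ by Schur's lemma. It is nonzero, and it kills $\mathfrak m_0$, $\mathfrak c$ and the other $\mathfrak m^j$. By Lemma 2 we may scale $z$ so that all eigenvalues of $\operatorname{ad}z$ lie in $\{0,1,-1\}$. Then $K\operatorname{ad}z$ is the Lie algebra of a one-dimensional torus of linear transformations of $\mathfrak g$. Its preimage under the injective map $\operatorname{ad}=d(\operatorname{Ad})$ is $Kz$, which is therefore algebraic.

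So every $\mathfrak m^i_0$ is algebraic, and so is their sum $\mathfrak u_0$. By (H2) there are connected normal subgroups $U_i$ and $U$ with Lie superalgebras $\mathfrak m^i$ and $\mathfrak u$. By (H3), multiplication $\prod U_i\to U$ is a homomorphism. Its differential is bijective and $U$ is connected, so it is a quasi-isomorphism. With Proposition 1(b), this proves (2).

*Condition (3′).* The supergroup $G/U$ is quasireductive, with Lie superalgebra isomorphic to $\mathfrak c$. Since $[\mathfrak c_1,\mathfrak c_1]=0$, (H4) gives $G/U=N\rtimes S$. Here $N$ is the odd unipotent radical, and $S$ is connected reductive with $\operatorname{Lie}S\cong\mathfrak c_0$.

By Proposition 1(a), the semisimple algebra $\mathfrak s=[\mathfrak c_0,\mathfrak c_0]$ embeds in $\bigoplus_i\mathcal D(\mathfrak m^i)$. Call $i$ *exceptional* if $\mathfrak s$ acts nontrivially on $\mathfrak m^i$. For such $i$, the image of $\mathfrak s$ in $\mathcal D(\mathfrak m^i)$ is nonzero and semisimple, so it contains a copy of $\mathfrak{sl}_2$.

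For a Takiff superalgebra, $\dim\mathcal D\le1$ by Schur's lemma. So for exceptional $i$ the ideal $\mathfrak m^i$ is simple, and Proposition 3 gives
$$\mathfrak m^i\cong\mathfrak{psl}(2|2),\qquad\mathfrak s\twoheadrightarrow\mathcal D(\mathfrak m^i)=\mathfrak{sl}_2.\tag{5.1}$$
If $k$ indices are exceptional, then $\mathfrak s$ is a semisimple subalgebra of $\mathfrak{sl}_2^{\oplus k}$. Each simple factor of $\mathfrak s$ embeds in some summand, so $\mathfrak s\cong\mathfrak{sl}_2^{\oplus r}$ with $r\le k$. This proves (3′).

### Sufficiency in (A)

Assume (1), (2) and (3′). The unipotent radical of $(U_i)_{ev}$ acts trivially on the semisimple module $(\operatorname{Lie}U_i)_1$. Its Lie algebra is therefore a purely even nilpotent ideal of $\operatorname{Lie}U_i$. A simple or Takiff superalgebra has no such nonzero ideal, so $(U_i)_{ev}$ is reductive. Hence $U_{ev}$, a quotient of $\prod(U_i)_{ev}$, is reductive.

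By (H2), $H_{ev}$ has a normal series with reductive factors $R_{ev}$, $U_{ev}$ and $S$. So $H_{ev}$ is reductive.

### Part (B)

Let $H$ be quasireductive, with $U$ as constructed above. If no index is exceptional, then $\mathfrak s=0$, so $S$ is a torus and (3) holds.

Suppose that $i$ is exceptional. Elements of $\mathfrak c_1$ act on $\mathfrak m^i$ through $\mathfrak m^i_0$-module maps $\mathfrak m^i_1\to\mathfrak m^i_0$. These maps vanish, because the irreducible summands of the source have dimension $4$ and those of the target have dimension $3$. So (5.1) gives surjections
$$\operatorname{Lie}H\twoheadrightarrow\mathfrak g=\mathfrak u\rtimes\mathfrak c\twoheadrightarrow\mathfrak m^i\rtimes\mathcal D(\mathfrak m^i)\cong\mathfrak e.$$
This proves the "if" part.

Conversely, assume (1), (2) and (3) for some choice of $U$ and the $U_i$. Then $H$ is quasireductive by (A). Suppose that $\operatorname{Lie}H$ maps onto $\mathfrak e$. By (4.1), $\mathfrak e$ has no nonzero solvable ideal and no nonzero solvable quotient. So the map factors through $\mathfrak g$. Since $\mathfrak g/\operatorname{Lie}U$ is solvable by (3), the ideal $\operatorname{Lie}U=\sum\operatorname{Lie}U_i$ maps onto $\mathfrak e$.

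By (4.1) again, a single $\operatorname{Lie}U_i$ maps onto $\mathfrak e$. It cannot be simple, because $\mathfrak e$ is not simple. It cannot be Takiff, because $[\mathfrak e_1,\mathfrak e_1]\ne0$. This contradiction proves (B). In particular, $E$ is a counterexample to the printed statement.

### Part (C)

Assume that $R_{ev}$ is a torus, and put $\mathfrak r=\operatorname{Lie}R$. Decompose $\mathfrak r_1$ into weight spaces for $\mathfrak r_0$. For $v=\sum_\mu v_\mu\in\mathfrak r_1$, the Jacobi identity gives
$$0=[[v,v],v]=\sum_\mu\mu([v,v])\,v_\mu.$$
For each weight $\mu$ of $\mathfrak r_1$, the polynomial $v\mapsto\mu([v,v])$ thus vanishes on the dense set where $v_\mu\ne0$. So it vanishes identically, and $[\mathfrak r_1,\mathfrak r_1]$ acts trivially on $\mathfrak r$.

By (H3), the largest central torus $T$ is the identity component of the kernel of the action of $R_{ev}$ on $\mathfrak r$. Hence $[\mathfrak r_1,\mathfrak r_1]\subseteq\operatorname{Lie}T$.

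The group $(R_u)_{ev}$ is a unipotent subgroup of a torus, so it is trivial. Thus $R_u$ is odd and $TR_u=T\times R_u$. The quotient $R/(T\times R_u)$ has a torus as its even subgroup, and the bracket of any two odd elements of its Lie superalgebra is zero. By (H4), it is triangulizable with odd unipotent radical.

Conversely, if the condition in (C) holds, then by (H2) the connected group $R_{ev}$ is an extension of a torus by the torus $T$. So it is a torus. ∎
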